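# Non-local Thirring model with spin flips and backscattering at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-local Thirring model for spin-½ fermions, keeping spin-flip and backward scattering. The charge potentials are arbitrary. For spin potentials of $1/\sinh^2$ and $1/\cosh^2$ type we prove that, at every size and temperature, the spin partition function equals that of a gas of massive spinons with an elliptic Calogero–Sutherland Hamiltonian. This yields the exact spin gap and two bounds on the free energy, which hold at all temperatures and merge at low temperature. Gap and free-energy bounds, together with closed formulae for the ground-state propagator and momentum distribution, extend to a class of spin potentials containing three free functions. Under the usual hypotheses of the thermodynamic Bethe ansatz we also obtain the free energy at every temperature.

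## 1. Introduction

The non-local Thirring model describes one-dimensional electrons whose densities and currents interact through distance-dependent potentials. Manías, Naón and Trobo [1] computed its free energy, specific heat and correlations at finite temperature as functionals of these potentials. They kept only the maximal abelian subgroup of U(2), for which the theory is Gaussian, and left spin flips and backscattering as open problems. Rigorous solutions of Gaussian models of this kind are given in [2].

The omitted processes make the theory non-Gaussian. For contact interactions they can be treated by refermionization [3] or by the Bethe ansatz [4]. For non-local potentials, the gap formulae of [5] rest on the self-consistent harmonic approximation. We know of no exact treatment of the thermodynamics in that case. The purpose of this paper is to give one, for spin ½, at strong coupling and without an ultraviolet cutoff.

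Three earlier ideas enter.

- In the chiral SU(2)$_1$ theory, the operator $\sum_{n>0}nJ_{-n}\cdot J_n$ of [6] acts on products of spinon fields as a trigonometric Calogero–Sutherland operator [7].
- Langmann [8], and Berntson, Langmann and Lenells [9], obtained the spinless elliptic operator by doubling the Fock space. Their Hamiltonian is cubic in an abelian current and contains the kernels used below. A classical spin analogue appears in [10].
- A thermofield double state is the ground state of a sum of squares [11].

Our contribution is a non-abelian, non-chiral Hamiltonian of Thirring form for which such an intertwining relation holds, a proof that the relation accounts for the entire spectrum with the correct multiplicities, and the thermodynamics that follows.

In Section 2 we derive the partition function, Eq. (2.19). In Section 3 we obtain the gap, the bounds (3.5), the low-temperature law (3.6) and the integral equations (3.11). These equations are the only result that relies on unproved, though standard, hypotheses. Sections 4 and 5 treat the propagator and the momentum distribution. Section 6 summarizes the results and their limits.

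## 2. The partition function

We place right- and left-moving fermions $\Psi_\pm$ on a ring of length $L$, with antiperiodic boundary conditions and $k_B=1$. Let $t^0=\frac12$, let $t^{1,2,3}$ be the spin-½ matrices, and put $k_n=2\pi n/L$. The current modes are
$$J^a_n=\int dx\,e^{-ik_nx}:\!\Psi_+^\dagger t^a\Psi_+\!:,\qquad \bar J^a_n=\int dx\,e^{ik_nx}:\!\Psi_-^\dagger t^a\Psi_-\!:.$$
The two families commute with each other. Each obeys
$$[J^a_n,J^b_m]=i\epsilon^{abc}J^c_{n+m}+\tfrac n2\delta^{ab}\delta_{n+m,0},$$
where the $\epsilon$ term is absent if $a$ or $b$ is $0$. By the Sugawara formula the kinetic energy is quadratic in the currents, so the Hamiltonian with instantaneous potentials is
$$H=\frac{2\pi}L\sum_{a=0}^3\sum_{n\in\mathbb Z}\Big[A_a(k_n)\big(:\!J^a_{-n}J^a_n\!:+:\!\bar J^a_{-n}\bar J^a_n\!:\big)+2g_2^a(k_n)J^a_n\bar J^a_n\Big].\tag{2.1}$$
Here $A_0=v_F+g_4^0$, $A_a=v_F/3+g_4^a$ for $a=1,2,3$, and all potentials are even and continuous. The potentials $V^{aa}_{(0)}$ and $V^{aa}_{(1)}$ of [1] are proportional to $g_2^a+g_4^a$ and $g_2^a-g_4^a$.

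The solution in [1] requires $g^{1}_{2,4}=g^{2}_{2,4}=0$. These are the spin-flip potentials. The term $J^+\bar J^-$ that they contain carries two electrons of opposite spin across the Fermi sea in opposite directions, which is the backscattering process $g_{1\perp}$.

*Charge sector.* We take any bounded charge potentials with $\inf(A_0-|g_2^0|)>0$ and $g_2^0=O(k^{-2})$. At fixed fermion numbers $Q,\bar Q$, the Fock space is the product of the charge oscillators with $V_\varepsilon\otimes\bar V_{\bar\varepsilon}$. Here $V_0$ and $V_1$ are the level-one modules of spin $0$ and $\frac12$, and $(\varepsilon,\bar\varepsilon)=(Q,\bar Q)$ mod 2 [7]. A Bogoliubov transformation gives
$$Z=\prod_{k_n>0}\frac{e^{-\beta(\omega-k_nA_0)}}{(1-e^{-\beta\omega})^2}\;\sum_{Q,\bar Q}e^{-\frac{\beta\pi}{2L}[A_0(0)(Q^2+\bar Q^2)+2g^0_2(0)Q\bar Q]}\,Z_\sigma^{\varepsilon\bar\varepsilon},\tag{2.2}$$
with $\omega(k)=|k|\sqrt{A_0^2-(g_2^0)^2}$. The factor $Z^{\varepsilon\bar\varepsilon}_\sigma$ is the partition function of $H_\sigma$, the part of (2.1) with $a=1,2,3$. It remains to compute this factor.

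*Spin potentials.* Fix a length $\delta>0$ and put $\kappa=\pi/2\delta$. We consider the class
$$g_2^a(k)=\frac{A_a(k)}{\cosh\delta k},\qquad w_-\,k\coth\delta k\le 2A_a(k)\le w_+\,k\coth\delta k,\tag{2.3}$$
where $0<w_-\le w_+<\infty$ and $A_1,A_2,A_3$ are otherwise arbitrary. Its isotropic member
$$2A_a=w\,k\coth\delta k,\qquad 2g_2^a=\frac{w\,k}{\sinh\delta k}\tag{2.4}$$
will be called the solvable case. At nonzero distance it has an exchange proportional to $1/\sinh^2\kappa x$ within each branch and to $1/\cosh^2\kappa x$ between the branches.

Define $q=e^{-4\pi\delta/L}$ and $K_n^a=J^a_n+q^{n/2}\bar J^a_{-n}$. Expanding the squares shows that
$$H_\sigma=E_0+\frac{2\pi}L\sum_{a=1}^3\sum_n\frac{2A_a(k_n)}{1+q^n}K_n^{a\dagger}K^a_n,\qquad E_0=-2\sum_{a=1}^3\sum_{k_n>0}\frac{k_nA_a(k_n)}{e^{2\delta k_n}+1}.\tag{2.5}$$
Therefore
$$w_-\mathsf H\le H_\sigma-E_0\le w_+\mathsf H,\qquad \mathsf H=\Big(\frac{2\pi}L\Big)^2\sum_n\gamma_nK_n^\dagger\cdot K_n,\qquad\gamma_n=\frac n{1-q^n},\tag{2.6}$$
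where $\gamma_0$ is defined by continuity. In the solvable case $H_\sigma=E_0+w\mathsf H$. Until Eq. (2.18) we use units in which $L=2\pi$.

Both $H_\sigma$ and $\mathsf H$ are essentially self-adjoint on the finite vectors, by which we mean finite sums of eigenvectors of $\Lambda=L_0+\bar L_0$. Indeed, only the terms $J_n\bar J_n$ fail to commute with $\Lambda$. They shift $\Lambda$ by $2n$, are bounded by $C(\Lambda+|n|+1)$, and have exponentially small coefficients. For a smooth cutoff $\zeta$, the commutator $[H_\sigma,\zeta(\Lambda/M)]$ is thus uniformly bounded and tends strongly to zero as $M\to\infty$. This excludes solutions of $H_\sigma^*\xi=\pm i\xi$.

*States as operators.* We identify $V_\varepsilon\otimes\bar V_{\bar\varepsilon}$ with the Hilbert–Schmidt operators $\xi:V_{\bar\varepsilon}\to V_\varepsilon$. Then $J_n$ acts from the left and $\bar J_n\xi=-\xi J_{-n}$. Put $R=q^{L_0/2}$. Since $RJ_n=q^{-n/2}J_nR$, we have
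$$K_n(XR)=[J_n,X]R,\qquad K_n^\dagger(XR)=(J_{-n}X-q^nXJ_{-n})R.\tag{2.7}$$
In particular $R$, which is a regularized Ishibashi state [12], is a ground state.

Let $\eta_n=|n|/(q^{-|n|}-1)$, with $\eta_0=\gamma_0$. For $n>0$ we have $\gamma_n=n+\eta_n$ and $\gamma_{-n}=q^n\gamma_n=\eta_n$. It follows that $\mathsf H(XR)=(\mathcal LX)R$, where
$$\mathcal LX=\sum_{n>0}n\big(J_{-n}\cdot[J_n,X]-[J_{-n},X]\cdot J_n\big)+\sum_{n\in\mathbb Z}\sum_{a=1}^3\eta_n[J^a_{-n},[J^a_n,X]].\tag{2.8}$$

*Action on spinon fields.* Let $\varphi(z)$ be the primary doublet of weight $\frac14$, and put $\psi(x)=z^{1/4}\varphi(z)$ with $z=e^{ix}$. Its two components are the free-boson vertex operators that shift $J^3_0$ by $\pm\frac12$, and
$$[J^a_n,\psi(x)]=-z^nt^a\psi(x).$$
The corresponding state $\chi\in\mathbb C^2\otimes V_1$ satisfies $(J_0^a+t^a)\chi=0$ and
$$t\cdot J_{-1}\chi=-\tfrac32L_{-1}\chi,\qquad t\cdot J_{-2}\chi=-L_{-1}^2\chi.\tag{2.9}$$
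The first relation is the Sugawara formula. The two sides of the second are proportional because $V_1$ contains only one doublet at level two. Applying $L_1$ turns both into $-3L_{-1}\chi$, which fixes the constant.

With $J(z)=\sum J_nz^{-n-1}$, Eq. (2.9) reads $:\!t\cdot J\varphi\!:\,=-\frac32\varphi'$ and $:\!t\cdot J'\varphi\!:\,=-\varphi''$. Since $\sum nz^{-n}J_n=-zJ-z^2J'$, we obtain
$$\sum_{n>0}n\big(z^{-n}\,t\psi\cdot J_n-z^nJ_{-n}\cdot t\psi\big)=z^{1/4}\big(z^2\varphi''+\tfrac32z\varphi'\big)=\big(-\partial_x^2-\tfrac1{16}\big)\psi.\tag{2.10}$$

Now take $X=\psi(x_1)\otimes\dots\otimes\psi(x_N)$, at first with $|z_1|>\dots>|z_N|$, and write $x_{ij}=x_i-x_j$. The first sum in (2.8) equals
$$\sum_i\sum_{n>0}n\big(z_i^{-n}t_iX\cdot J_n-z_i^nJ_{-n}\cdot t_iX\big).$$
We move each current next to $\psi(x_i)$ and use (2.10). For each pair $i<j$, the commutators leave
$$2\,t_i\cdot t_j\sum_{n>0}n(z_j/z_i)^n=-\frac{t_i\cdot t_j}{2\sin^2(x_{ij}/2)}.$$
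The second sum in (2.8) acts by multiplication. Hence, for matrix elements between finite vectors,
$$\mathcal LX=h_NX,\qquad h_N=h_N^0-\frac N{16}+U,\tag{2.11}$$
$$h^0_N=-\sum_i\partial_i^2-\sum_{i\ne j}\frac{t_i\cdot t_j}{4\sin^2(x_{ij}/2)},\qquad U=\sum_n\eta_n\sum_{i,j}e^{inx_{ij}}\,t_i\cdot t_j.$$

This identity does not yet determine a trace. We must specify the boundary conditions and show that every state is counted exactly once.

*Boundary conditions.* Put $W=\prod_{i<j}2\sin(x_{ij}/2)$ and $Y_N=W^{1/2}X$. A component of $X$ with charges $\sigma_i/2$ is a phase times $\prod_{i<j}(2\sin(x_{ij}/2))^{\sigma_i\sigma_j/2}$ times a normal-ordered exponential. This has three consequences.

1. The matrix elements of $Y_N$ are trigonometric polynomials. They are antisymmetric under simultaneous exchange of positions and spins.
2. At $x_1=x_2=y$, $Y_N$ is a nonzero constant times the singlet tensor times $\prod_{j>2}\sin\frac{y-x_j}2\;Y_{N-2}$.
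3. On $V_{\bar\varepsilon}$, the shift $x_i\to x_i+2\pi$ multiplies $Y_N/W$ by $e^{2\pi i\nu}$, where $\nu=(N-2\bar\varepsilon)/4$.

For equal spins the antisymmetry is explicit. For opposite spins the relative sign is fixed by the fact that the identity operator, which appears at coincident points, is a singlet.

Let $\mathcal S_N$ be the space of smooth, totally symmetric functions $f:\mathbb R^N\to(\mathbb C^2)^{\otimes N}$ that acquire the factor $e^{-2\pi i\nu}$ under each such shift. We use the norm $\|f\|^2=\int|W||f|^2$ and let $h_N$ act on the wave functions $|W|^{1/2}f$. The spin exchange operator is $P_{ij}=2t_i\cdot t_j+\frac12$, and the action on $f$ is
$$\tilde h_N=-W^{-1}\nabla\cdot W\nabla+\frac{N^3-N}{48}+\sum_{i<j}\frac{1-P_{ij}}{4\sin^2(x_{ij}/2)}-\frac N{16}+U.\tag{2.12}$$
The singularities cancel on symmetric functions, so $\tilde h_N$ preserves $\mathcal S_N$.

We use the known solution of $h_N^0$ [13]. Its eigenfunctions $f$ form an orthogonal basis of trigonometric polynomials. They are labelled like the states of $N$ free spin-½ bosons with momenta $m_1\ge\dots\ge m_N$ in $\mathbb Z-\nu$. Those with $\max|m_i|\le d$ span the polynomials of degree at most $d$ in each variable. The eigenvalues are
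$$\sum_ip_i^2,\qquad p_i=m_i+\tfrac14(N+1-2i).\tag{2.13}$$

The terms $\pm n$ of $U$ together form a Hermitian operator of exponentially small norm that changes the degree by at most $|n|$. So $U$ is bounded on the domain of every power of $h^0_N$, and the powers of $h_N$ have these same domains. By Bernstein's inequality, each derivative of a polynomial of degree $d$ is bounded by a power of $d$ times its norm. The intersection of the domains is therefore $\mathcal S_N$. We conclude that $h_N$ has an orthonormal eigenbasis in $\mathcal S_N$, and that the expansion of any $f\in\mathcal S_N$ in this basis converges uniformly.

*Spinon states.* For $N\equiv\varepsilon+\bar\varepsilon$ mod 2, define
$$\Phi_N(f)=\int_{[0,2\pi]^N}\operatorname{sgn}(W)\,f\cdot Y_N\,d^Nx,$$
where the dot contracts the spin indices. Then
$$\|\Phi_N(f)R\|\le C_N\sup|f|.\tag{2.14}$$
To see this, insert $r^{L_0}$ with $r<1$ between the two factors of the squared norm. Each term of the integrand is then a free-boson correlator on a torus. Up to a bounded factor, it equals $\prod_{i<j}|u_i-u_j|^{e_ie_j/2}$ over $2N$ points, of which $N$ have $e_i=+1$ and $N$ have $e_i=-1$. By Cauchy's identity this product is
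$$\Big|\det\frac1{u^+_i-u^-_j}\Big|^{1/2}\le\sum_{\pi\in S_N}\prod_i|u_i^+-u^-_{\pi(i)}|^{-1/2},$$
which is integrable uniformly as $r\to1$.

Equation (2.11) says that $\mathcal L(Y_N/W)=\tilde h_N(Y_N/W)$. Consequently
$$f\cdot\mathcal LY_N=(\tilde h_Nf)\cdot Y_N-\operatorname{div}\mathbf j,\qquad \mathbf j=f\cdot\nabla Y_N-\nabla f\cdot Y_N-(f\cdot Y_N)\frac{\nabla W}W.$$
The function $f\cdot Y_N$ is smooth and antisymmetric, hence divisible by $W$. So $\mathbf j$ is smooth even where several points collide, and we may integrate by parts against $\operatorname{sgn}W$. On $x_1=x_2$ we have $j_1-j_2=-2(\partial_1-\partial_2)f\cdot Y_N$. Property 2 then gives
$$\mathsf H\,\Phi_N(f)R=\Phi_N(\tilde h_Nf)R+\Phi_{N-2}(bf)R.\tag{2.15}$$
Here $bf\in\mathcal S_{N-2}$ is a constant times the singlet component, in the first two spins, of
$$\int_0^{2\pi}dy\,\prod_{j>2}\sin\frac{y-x_j}2\;(\partial_1-\partial_2)f(y,y,x_3,\dots,x_N).$$
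We derived (2.15) by testing against finite vectors. By (2.14) and essential self-adjointness, it holds as an identity of vectors.

Let $\mathcal H_N$ be the closed span of the vectors $\Phi_M(f)R$ with $M=N,N-2,\dots$. Equation (2.15) shows that $\mathsf H$ is triangular in this filtration.

*No state is counted twice.* Suppose that $\Phi_N(f)R\in\mathcal H_{N-2}$. We show that $f=0$.

By (2.7), $K^3_n$ acts on $\Phi_M(g)R$ by multiplying $g$ by $-\sum_iz_i^nt_i^3$. Let $\varpi=\sum\varpi_{n_1\dots n_N}z_1^{n_1}\cdots z_N^{n_N}$ be $W^2$ times any symmetric Laurent polynomial, and set $K_\varpi=\sum\varpi_{n_1\dots n_N}K^3_{n_1}\cdots K^3_{n_N}$. This operator multiplies $g$ by
$$(-1)^N\sum_{i_1,\dots,i_N=1}^M\varpi(z_{i_1},\dots,z_{i_N})\,t^3_{i_1}\cdots t^3_{i_N}.\tag{2.16}$$
For $M<N$ two indices must coincide, so (2.16) vanishes. Thus $K_\varpi^\dagger\xi\perp\mathcal H_{N-2}$ for every finite vector $\xi$.

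For $M=N$, (2.16) equals $(-1)^NN!\,\varpi\,t_1^3\cdots t^3_N$. Since the symmetric polynomial is arbitrary, our assumption gives $(t_1^3\cdots t_N^3f)\cdot Y_N=0$ at all distinct points. There the $2^N$ components of $Y_N$ are linearly independent, because they are nonzero and have different joint eigenvalues under commutation with the $J^3_n$. Hence $f=0$.

*No state is missed.* Suppose that $\xi$ is orthogonal to every $\mathcal H_N$. The function $\langle\xi,Y_N(x)R\rangle$ is holomorphic for $0<\operatorname{Im}x_i<\delta$ and grows at most polynomially towards the real axis, as the torus correlator above shows. Its boundary value vanishes away from the diagonals. By the edge-of-the-wedge theorem it vanishes identically, as in the Reeh–Schlieder argument [14].

Fusing two spinons in the triplet channel produces a current. Taking Fourier modes, we find that $\xi$ is orthogonal to all polynomials in the $J_n^a$ applied to $R$ if $\varepsilon=\bar\varepsilon$, or to $\psi(x)R$ if $\varepsilon\neq\bar\varepsilon$. The span of these vectors is stable under $J_n$ and $K_n$, hence under $\bar J_n$. Each vector lies in the domain of $e^{c\Lambda}$ for some $c>0$, so it is analytic for the currents. The closed span is therefore invariant under both loop groups. These act irreducibly on $V_\varepsilon\otimes\bar V_{\bar\varepsilon}$, so $\xi=0$.

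*The spectrum.* We now argue by induction on $N$. Suppose that $\mathcal H_{N-2}$ is spanned by eigenvectors of $\mathsf H$, and let $\Pi$ project on its orthogonal complement. If $\tilde h_Nf=Ef$, then (2.15) gives
$$\mathsf H\,\Pi\Phi_N(f)R=E\,\Pi\Phi_N(f)R.\tag{2.17}$$
The map $f\mapsto\Pi\Phi_N(f)R$ is injective. By (2.14) and the uniform convergence of eigenfunction expansions, the vectors (2.17) span $\mathcal H_N\ominus\mathcal H_{N-2}$. Since the $\mathcal H_N$ exhaust the space, $\mathsf H$ is unitarily equivalent to $\bigoplus_Nh_N$.

To make $h_N$ explicit, we apply Poisson summation to
$$\int\frac{|k|\,e^{ikx}\,dk}{e^{2\delta|k|}-1}=\frac1{x^2}-\frac{\kappa^2}{\sinh^2\kappa x}.$$
The $1/x^2$ terms cancel both the trigonometric potential and the constant $-N/16$ in (2.11). Restoring $L$, we have
$$h_N=-\sum_i\partial_i^2+\sum_{i<j}\big(\tfrac12-P_{ij}\big)u(x_{ij})+N\mu_L,\tag{2.18}$$
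$$u(x)=\sum_{m\in\mathbb Z}\frac{\kappa^2}{\sinh^2\kappa(x+mL)},\qquad \mu_L=\frac{\kappa^2}4-\frac34\sum_{m\ne0}\frac{\kappa^2}{\sinh^2\kappa mL}.$$
Thus, in the solvable case and for all $L$ and $\beta$,
$$\boxed{\,Z_\sigma^{\varepsilon\bar\varepsilon}=e^{-\beta E_0}\sum_{N\equiv\varepsilon+\bar\varepsilon\ (\mathrm{mod}\ 2)}\operatorname{Tr}e^{-\beta w h_N}\,}\tag{2.19}$$
This is our main result. The sum converges by the bounds of Section 3. Together with (2.2), it expresses the interacting theory as free charge waves and an elliptic Calogero–Sutherland gas of spinons.

Two checks are easy to make for $L=2\pi$.

- At $\delta=\infty$, the nine states $J^a_{-1}\bar J^b_{-1}|0\rangle$ have $\mathsf H=1$. Equations (2.11) and (2.13) supply spins 0 and 1 from $N=2$, $m=(\frac12,-\frac12)$, and spin 2 from $N=4$, $m_i=0$. All have energy 1.
- To order $q$, perturbation theory for the lowest doublet of $V_1\otimes\bar V_0$ gives $\frac34\gamma_0+3q-\frac32q$. This agrees with the lowest eigenvalue $\frac34\sum_n\eta_n$ of $h_1$.

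## 3. Thermodynamical functions

The sum over $Q,\bar Q$ in (2.2) does not contribute to the free energy per unit length. The latter is
$$F=\int_0^\infty\frac{dk}{2\pi}\Big[\omega-kA_0+2T\ln(1-e^{-\omega/T})\Big]-\frac1\pi\sum_{a=1}^3\int_0^\infty\frac{kA_a(k)\,dk}{e^{2\delta k}+1}+F_\sigma.\tag{3.1}$$
The first term is the usual functional of the charge potentials, and the second is the exact spin ground-state energy. The third is $F_\sigma=-\lim(T/L)\ln(e^{\beta E_0}Z_\sigma)$. The bounds below hold in all four sectors and for every limit point as $L\to\infty$. We write
$$E(p)=w\Big(p^2+\frac{\kappa^2}4\Big),\qquad\Delta=E(0)=\frac{\pi^2w}{16\,\delta^2},\tag{3.2}$$
and $E_\pm$ for the same function with $w_\pm$ in place of $w$.

*Upper bound on $Z_\sigma$.* We have $1-P_{ij}\ge0$. Also $0<u(x)\le(\pi/L)^2/\sin^2(\pi x/L)$, because $|\sinh y|\ge|y|$. Therefore
$$h_N\ge N\mu_L-\sum_i\partial_i^2-\frac12\sum_{i<j}\frac{(\pi/L)^2}{\sin^2(\pi x_{ij}/L)}.\tag{3.3}$$
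In terms of $f$, the quadratic form of the last two terms is
$$\int|W|\Big(|\nabla f|^2+\Big(\frac{2\pi}L\Big)^2\frac{N^3-N}{48}|f|^2\Big).$$
It is non-negative and independent of spin.

On the region $x_1>\dots>x_N>x_1-L$, we may drop the symmetry conditions on the diagonals, which can only lower the eigenvalues. The spin components are then coupled only by a constant unitary matrix, which relates $f(x_2,\dots,x_N,x_1-L)$ to $f(x)$. Diagonalizing it leaves $2^N$ spinless Sutherland problems with various twists. Their pseudo-momenta are those of (2.13), multiplied by $2\pi/L$ and uniformly shifted. They occupy a lattice of spacing $\pi/L$, with an even number of empty sites between consecutive particles.

Such configurations, with weight $2y$ for a particle, are generated by the transfer matrix $\begin{pmatrix}2y&1\\1&0\end{pmatrix}$. Its norm is $e^{\operatorname{arcsinh}y}$. Hence, for any $\theta>1$,
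$$\theta^N\operatorname{Tr}e^{-\beta wh_N}\le2\sup\,\exp\sum_p\operatorname{arcsinh}\big(\theta e^{-\beta w(p^2+\mu_L)}\big),\tag{3.4}$$
where the supremum is over shifts of the lattice. We divide by $\theta^N$, sum over $N$, let $L\to\infty$, and then let $\theta\to1$.

*Lower bound on $Z_\sigma$.* On $L>x_1>\dots>x_N>0$, take the Slater determinants of the modes $\sin(\pi nx/L)$, multiplied by the $2^N$ product spin states. These orthonormal functions vanish on the boundary, so by Hardy's inequality they belong to the form domain of $h_N$. The average of $\frac12-P_{ij}$ over the spin states is zero. The inequalities of Peierls and Jensen therefore bound $\operatorname{Tr}e^{-\beta wh_N}$ from below by $2^N$ times the partition function of $N$ free spinless fermions with energies $w(p^2+\mu_L)$. Fixing the parity of $N$ does not affect the limit $L\to\infty$.

Combining both bounds with (2.6), we obtain for the whole class (2.3), at every temperature,
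$$\boxed{\,T\int\frac{dp}{2\pi}\ln\big(1+2e^{-E_+(p)/T}\big)\;\le\;-F_\sigma\;\le\;T\int\frac{dp}{\pi}\operatorname{arcsinh}\big(e^{-E_-(p)/T}\big)\,}\tag{3.5}$$
In the solvable case the two sides never differ by more than a factor $2/\ln3$.

*Gap and specific heat.* By (3.3), $h_N\ge N\mu_L$. At fixed $N$, the trial states above attain this value as $L\to\infty$. In the solvable case the $N$-spinon threshold is therefore exactly $N\Delta$. For the general class the minimum energy of a spinon lies between $E_-(0)$ and $E_+(0)$, and $F_\sigma$ is exponentially small at low temperature.

In the solvable case, the inequalities $\ln(1+2y)\ge2y-2y^2$ and $\operatorname{arcsinh}y\le y$ turn (3.5) into
$$F_\sigma=-T\sqrt{\frac T{\pi w}}\;e^{-\Delta/T}\Big[1+O\big(e^{-\Delta/T}\big)\Big].\tag{3.6}$$
Since $\ln Z$ is convex in $\beta$, the thermal spin energy is asymptotic to $\Delta\sqrt{T/\pi w}\,e^{-\Delta/T}$. The leading charge and spin contributions to the specific heat are
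$$C_\rho\simeq\frac{\pi T}{3v_\rho},\qquad C_\sigma\simeq\frac{\Delta^2}{T^2}\sqrt{\frac T{\pi w}}\,e^{-\Delta/T},\tag{3.7}$$
where $v_\rho=\lim_{k\to0}\omega/|k|$. Strictly, (3.6) establishes $C_\sigma$ as a second difference in $\beta$, with any step $\Delta\beta$ such that $e^{-\Delta/2T}\ll\Delta\cdot\Delta\beta\ll1$. The abelian model has $C_V=\frac{\pi T}3(v_\rho^{-1}+v_\sigma^{-1})$ [1]. Here the term in $v_\sigma^{-1}$ is absent.

*Arbitrary temperature.* For $L\to\infty$, (2.18) becomes the hyperbolic exchange model, which is integrable and has factorized scattering [15]. In the rest of this section we assume the asymptotic Bethe ansatz and the string hypothesis, and follow [16].

Two spinons obey the Schrödinger equation with operator $-2\partial_x^2+2g(g-1)\kappa^2/\sinh^2\kappa x$. By the definition of $\mathcal S_2$, the solution behaves as $x^g$, with $g=\frac12$ in the triplet and $g=\frac32$ in the singlet. It is hypergeometric, with scattering amplitude
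$$S_g(p)=-\frac{\Gamma(1+ip/2\kappa)\,\Gamma(g-ip/2\kappa)}{\Gamma(1-ip/2\kappa)\,\Gamma(g+ip/2\kappa)},\qquad\frac{S_{3/2}}{S_{1/2}}=\frac{\kappa-ip}{\kappa+ip},\tag{3.8}$$
where $p=p_1-p_2$. The ratio is that of two-component bosons with contact repulsion $\kappa$. Up to a constant twist, the Bethe equations are then
$$e^{ip_jL}\prod_{l\ne j}S_{1/2}(p_j-p_l)=\prod_b\frac{p_j-\lambda_b-i\kappa/2}{p_j-\lambda_b+i\kappa/2},\qquad
\prod_j\frac{\lambda_b-p_j-i\kappa/2}{\lambda_b-p_j+i\kappa/2}=\prod_{c\ne b}\frac{\lambda_b-\lambda_c-i\kappa}{\lambda_b-\lambda_c+i\kappa}.\tag{3.9}$$

Let $c_n(p)$ have Fourier transform $e^{-n\kappa|y|/2}$, and let $s(p)=1/(2\kappa\cosh(\pi p/\kappa))$. The kernel $(2\pi i)^{-1}\partial_p\ln S_{1/2}$ has Fourier transform $1/(e^{\kappa|y|}+1)$, so it equals $s*c_1$.

Write $\rho_0$ for the density of spinons, $\rho_n$ for that of $n$-strings, and $\rho^h_n$ for the holes. The first equation in (3.9) gives
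$$\rho_0+\rho_0^h=\frac1{2\pi}+s*c_1*\rho_0-\sum_{n\ge1}c_n*\rho_n.$$
The second is the equation of an inhomogeneous Heisenberg chain, and implies $\sum_nc_n*\rho_n=s*(c_1*\rho_0-\rho_1^h)$. In terms of $\sigma_0=\rho_0$, $\sigma_n=\rho_n^h$ for $n\ge1$, and $\sigma_{-1}=0$, the density equations reduce to
$$\rho_n+\rho_n^h=\frac{\delta_{n0}}{2\pi}+s*(\sigma_{n-1}+\sigma_{n+1}).\tag{3.10}$$
We minimize $\int E\rho_0\,dp$ minus $T$ times the Yang–Yang entropy. With $r_n=\sigma_n/(\rho_n+\rho^h_n-\sigma_n)$, the result is
$$F_\sigma=-T\int\frac{dp}{2\pi}\ln(1+r_0),\qquad
\ln r_n=-\delta_{n0}\frac{E(p)}T+s*\ln\big[(1+r_{n-1})(1+r_{n+1})\big],\tag{3.11}$$
where $r_{-1}=0$ and $n^{-1}\ln r_n\to0$. The energy and specific heat follow by differentiation.

Equation (3.11) passes two tests.

- For $T\ll\Delta$, we have $1+r_n\to(n+1)^2$ for $n\ge1$, and $r_0\simeq2e^{-E/T}$. This reproduces the rigorous result (3.6).
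- For $\kappa\to0$, convolution with $s$ becomes multiplication by $\frac12$. The solution is $1+r_n=(n+1+e^{-E/T})^2$, which gives $F_\sigma=-\frac T\pi\int dp\,\ln(1+e^{-wp^2/T})$. This is the ideal spinon gas [17], as the exact spectrum (2.13) requires.

## 4. Two-point fermionic correlations

We return to exact statements, now at $T=0$ and for the whole class (2.3). For large $L$ the ground state has $Q=\bar Q=0$, and its spin part is $R$ restricted to $V_0$. Tracing out the left movers leaves the spin density matrix $RR^\dagger=q^{L_0}$. The oscillators of $J^3$ are thus thermally distributed, while those of $J^0$ carry the Bogoliubov occupation:
$$n_3(k)=\frac1{e^{2\delta k}-1},\qquad n_0(k)=\frac12\Big(\frac{kA_0(k)}{\omega(k)}-1\Big).\tag{4.1}$$

The field $\Psi_{+\uparrow}$ is the vertex operator of the current $J^0+J^3$. Its zero-mode factor tends to 1 as $L\to\infty$, because the variance of $J_0^3$ is $O(L)$. Gaussian averaging therefore multiplies the free propagator by
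$$\exp\Big[-\int_0^\infty\frac{dk}k(1-\cos kx)(n_0+n_3)\Big].$$
The spin integral is elementary, since $2\int_0^\infty n_3\sin kx\,dk=\kappa\coth\kappa x-1/x$. Measuring momenta from the Fermi point, we find
$$\langle\Psi^\dagger_{+\uparrow}(x)\Psi_{+\uparrow}(0)\rangle=\frac{i\,G(x)}{2\pi(x+i0)},\qquad
G(x)=\sqrt{\frac{\kappa x}{\sinh\kappa x}}\;\exp\Big[-\int_0^\infty\frac{dk}k(1-\cos kx)\,n_0(k)\Big].\tag{4.2}$$
The spin potentials enter only through their range $\delta$. The decay rate $\kappa/2$ agrees with the zeros $p=\pm i\kappa/2$ of the dispersion (3.2). For $\kappa\to0$ we recover the Luttinger propagator with charge interactions only.

## 5. Momentum distribution

The Fourier transform of (4.2) gives, for right movers of either spin,
$$n(p)=\frac12-\frac1\pi\int_0^\infty dx\,\frac{\sin px}x\,G(x).\tag{5.1}$$
Because $n_0\ge0$, we have $0<G(x)\le(\kappa x/\sinh\kappa x)^{1/2}$. Hence $n(p)$ is analytic in the strip $|\operatorname{Im}p|<\kappa/2$ for all admissible charge potentials. Its slope at the Fermi point is finite and equals $-\pi^{-1}\int_0^\infty G\,dx$. Already at zero temperature, these spin-flip interactions remove both the Fermi-liquid jump and the Luttinger power law.

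## 6. Conclusions

We have solved a non-local Thirring model that contains the two processes omitted in [1]. For the spin potentials (2.4) and arbitrary stable charge potentials, Eqs. (2.2) and (2.19) give the partition function at every size and temperature. The gap (3.2) and the activated law (3.6) follow without approximation. The bounds (3.5), the propagator (4.2) and the momentum distribution (5.1) hold for the larger class (2.3).

The operator $-\mathcal L$ is also a Lindblad generator, with jump operators $\sqrt{2\gamma_n}\,J_n^a$. Recent work on such generators [18] found closed non-abelian current dynamics only for symmetric rates, or with Majorana jump operators. The equivalence proved in Section 2 identifies the complete relaxation spectrum in a non-abelian case with thermal rates.

Three limitations remain. The class (2.3) ties the two exchange potentials together and has an inverse-square singularity at short distance, so general spin-flip potentials are not covered. Equation (3.11) assumes the asymptotic Bethe ansatz and the string hypothesis. Finally, we have obtained the propagator only at $T=0$.
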